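# Finite support of minimizers of causal variational principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Schiefeneder proved, under hypotheses on the light cones, that a minimizer of a causal variational principle is generically timelike or has support with empty interior. They conjectured that on the two-sphere every minimizer has finite support when τ > √2. We prove this conjecture. In fact, all minimizers have finite support if and only if τ ≥ √(3/2), and the number of atoms is then of order τ². On general compact manifolds we remove the hypotheses on the light cones, replace "empty interior" by sharp dimension bounds, and prove finite support for every smooth kernel whose Hessian is negative definite inside the light cones.

## 1. Introduction

Let $F$ be a compact connected smooth manifold without boundary, of dimension $n\ge1$, with a Riemannian metric. Let $D\in C^\infty(F\times F,\mathbb R)$ be symmetric with $D(x,x)>0$. Put $L=\max(0,D)$ and $D_y=D(\cdot,y)$. For finite signed measures write
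$$E(\mu,\nu)=\iint L\,d\mu\,d\nu,\qquad E(\mu)=E(\mu,\mu),\qquad \ell_\mu(x)=\int L(x,y)\,d\mu(y).$$
A *minimizer* is a Borel probability measure $\rho$ minimizing $E$. We write $M=\operatorname{supp}\rho$ and $S=E(\rho)$. It is *generically timelike* if $D\ge0$ on $M\times M$ and $\int D_y\,d\rho(y)$ is constant on $F$.

The principal example is the *causal variational principle on the sphere*. Up to a positive factor it is given by
$$F=S^2,\qquad D(x,y)=(1+x\cdot y)(x\cdot y-c),\qquad c=1-2/\tau^2,\quad \tau\ge1. \tag{1}$$

### Previous results

The main theorems of Finster and Schiefeneder [FS, Theorems 3.16 and 3.18] assume either that $D$ is constant on the diagonal and vanishes transversally on the boundaries of the light cones $\{D_y>0\}$, or that $D$ has a local translation symmetry along suitable curves crossing these boundaries. They have two conclusions.

- If $F$ and $D$ are analytic, then $\rho$ is generically timelike or $M$ has empty interior.
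- If a differential operator $\Delta$ annihilating constants satisfies $\Delta D_y<0$ on $\{D_y>0\}$, then $M$ has empty interior.

For (1), they conjectured that a finitely supported minimizer exists for every $\tau\ge1$, and that every minimizer has finite support for $\tau>\sqrt2$ [FS, Conjectures 2.1 and 2.2].

The best results known to me towards the second conjecture are due to Bäuml, Finster, Schiefeneder and von der Mosel [BFSM]. They show that $M$ lies in finitely many analytic curves if $\tau>\sqrt3$, and that $\dim_H M\le6/7$ if $\tau>\sqrt6$. Bilyk, Glazyrin, Matzke, Park and Vlasiuk [B1] showed that the octahedron and the icosahedron are minimizers at two particular values of $\tau$.

Discreteness theorems are also known for other kernels: mildly repulsive ones [CFP], those with finitely many positive Gegenbauer coefficients [B2], and rational powers $|P(x\cdot y)|^{a/b}$ of polynomials [P]. They do not cover (1) for $\tau>\sqrt2$.

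### New results

Call a probability measure $\rho$ a *local minimizer* if it minimizes $E$ on some ball about $\rho$ in the $\infty$-Wasserstein distance $W_\infty$.

**Theorem 1.** Consider the problem (1).

(a) If $\tau\ge\sqrt{3/2}$, every minimizer has finite support, and
$$2\tau^2<\#M<6\cdot10^4\,\tau^2 .$$

(b) If $1\le\tau<\sqrt{3/2}$, there is a minimizer with four atoms and a minimizer with a $C^\infty$ density.

(c) If $\tau>\sqrt2$, every local minimizer has finite support.

This proves both conjectures. The upper constant in (a) has not been optimized.

The second theorem needs no transversality, symmetry or normalization hypothesis.

**Theorem 2.** Let $\rho$ be a minimizer for general $F$ and $D$.

(a) Suppose $F$ and $D$ are real analytic. Then $\rho$ is generically timelike, or $M$ is locally contained in the zero set of a nonzero analytic function. In the latter case $\mathcal H^{n-1}(M)<\infty$.

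(b) Suppose a linear differential operator $\Delta$ with smooth coefficients satisfies $\Delta1=0$, and $\Delta D_y(x)<0$ whenever $D(x,y)>0$. Then $\mathcal H^{n-1}(M)<\infty$.

(c) Let $1\le k\le n$. Suppose that whenever $D(x,y)>0$, the Hessian $\nabla^2D_y(x)$ has negative trace on every $k$-dimensional subspace of $T_xF$. Then $\dim_HM\le k-1$.

(d) Suppose $\nabla^2D_y(x)$ is negative definite whenever $D(x,y)>0$. Then $M$ is finite.

The dimensions in (a)–(c) are sharp; see Section 6.

For Theorem 1, we replace $\rho$ by a finitely supported minimizer $\nu$ whose potential is still minimal on all of $M$. We then show that this potential has only finitely many minimum points. For Theorem 2, we show that the restriction of the nonsmooth function $L(\cdot,y)$ to $M$ always has smooth local extensions.

## 2. Positivity and finite replacement

We use the following facts about a minimizer [FS, Lemma 3.4 and Corollary 3.6]. First,
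$$\ell_\rho\ge S\ \text{ on }F,\qquad \ell_\rho=S\ \text{ on }M. \tag{2}$$
Second, every matrix $(L(x_i,x_j))$ with $x_i\in M$ is positive semidefinite.

By weak approximation, $E(\sigma)\ge0$ for every signed measure $\sigma$ on $M$. Hence
$$E(\sigma,\eta)^2\le E(\sigma)E(\eta)\qquad\text{for signed measures }\sigma,\eta\text{ on }M. \tag{3}$$
In particular, $E(\sigma)=0$ implies $\ell_\sigma=0$ on $M$. Also $S>0$, because $L\ge0$ and $L>0$ near the diagonal.

Call a set $A$ *timelike* if $D\ge0$ on $A\times A$. Every set of sufficiently small diameter is timelike.

Finite replacement by Carathéodory's theorem is used for other kernels in [B2, P], and in [P] it is combined with positivity on the support. Here we apply it separately on small timelike pieces.

**Lemma 3.** Suppose $D(x,y)=\sum_{a,b=1}^rB_{ab}\phi_a(x)\phi_b(y)$ with continuous $\phi_a$, and let $\rho$ be a minimizer. There is a minimizer $\nu$ with finite support in $M$ such that

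- $\ell_\nu=S=\min_F\ell_\nu$ on all of $M$;
- every timelike set contains at most $r$ atoms of $\nu$.

*Proof.* Using a fine finite Borel partition, write $\rho=\sum\rho_i$, where the $\rho_i$ are nonzero positive measures with timelike supports $M_i$. Apply Carathéodory's theorem to the compact set $(\phi_1,\dots,\phi_r)(M_i)$. It gives a finitely supported positive measure $\nu_i$ on $M_i$ with the same mass as $\rho_i$ and the same integrals of all $\phi_a$. Since $L=D$ on $M_i\times M_i$,
$$E(\nu_i-\rho_i)=0. \tag{4}$$
By (3), $\ell_{\nu_i}=\ell_{\rho_i}$ on the whole of $M$. Thus $\sum\nu_i$ is a finitely supported probability measure on $M$ whose potential equals $S$ on $M$.

Among all such measures choose $\nu$ with the fewest atoms. Then $E(\nu)=S$, so $\nu$ is a minimizer, and (2) applied to $\nu$ gives $\ell_\nu\ge S$ on $F$.

Suppose a timelike set contains $r+1$ atoms of $\nu$. These atoms carry a signed measure $\sigma\ne0$ annihilating all $\phi_a$. Then $E(\sigma)=0$. Consequently $\ell_\sigma=0$ on $M$, and $S\sigma(F)=E(\rho,\sigma)=0$. For a suitable real $s$, the measure $\nu+s\sigma$ is a probability measure with fewer atoms and the same potential on $M$. This is a contradiction. ∎

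For (1) we can take $r=9$, the dimension of the space of polynomials of degree at most two restricted to $S^2$.

## 3. Proof of Theorem 1

### 3.1. Minimum points of a finite potential

In Sections 3.1–3.3 we assume $\tau>\sqrt2$, that is, $0<c<1$. Put $\theta=\arccos c$. Then $D(x,y)>0$ if and only if $x\cdot y>c$, and every set of geodesic diameter at most $\theta$ is timelike.

**Lemma 4.** Let $\Gamma\subset S^2$ be a circle whose Euclidean centre $b\in\mathbb R^3$ satisfies $|b|\le c$. Let $P=\sum_{j\in A}w_jD_{y_j}$, with $A$ finite and nonempty and all $w_j>0$. Then $P|_\Gamma$ has at most one local minimum point $p$ satisfying $p\cdot y_j>c$ for all $j\in A$.

*Proof.* Let $p$ be such a point. The opposite point $p^*=2b-p$ of $\Gamma$ satisfies
$$p^*\cdot y_j\le2c-p\cdot y_j<c\qquad(j\in A).$$
Hence $P(p^*)\le0<P(p)$. So $P|_\Gamma$ is nonconstant, and $p$ is not a global minimum point.

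In the angular variable on $\Gamma$, the function $P$ is a trigonometric polynomial of degree at most two. It therefore has at most four critical points. Two points as in the statement, together with a global minimum point, would give three local minima. There would be a local maximum between each consecutive pair, giving six critical points. ∎

The last step is the planar case of the fact that a quadratic function on a sphere has at most one local, nonglobal minimizer [Ma].

Let $\nu=\sum_{j=1}^Nw_j\delta_{y_j}$, with distinct $y_j$ and $w_j>0$. Define the circles and the sign vectors
$$K_j=\{x\in S^2:x\cdot y_j=c\},\qquad s(x)=\big(\operatorname{sgn}(x\cdot y_j-c)\big)_{j=1}^N .$$
The circle $K_j$ has centre $cy_j$. In particular these circles are distinct, and any two meet in at most two points. Let $Z(\nu)$ be the set of local minimum points of $\ell_\nu$ at which $\ell_\nu>0$.

**Proposition 5.** A sign vector with at most one zero entry is attained by at most one point of $Z(\nu)$. Consequently $Z(\nu)$ is finite.

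*Proof.* Suppose distinct points $p,p'\in Z(\nu)$ share such a sign vector. Let $A$ be the set of indices of its positive entries. It is nonempty since $\ell_\nu(p)>0$. Put $P=\sum_{j\in A}w_jD_{y_j}$.

If there is no zero entry, let $\Gamma$ be a great circle through $p$ and $p'$. If the $j$th entry is zero, let $\Gamma=K_j$. In both cases the centre of $\Gamma$ has norm at most $c$, and $\ell_\nu|_\Gamma=P|_\Gamma$ near $p$ and near $p'$. This contradicts Lemma 4.

There are finitely many sign vectors, and only finitely many points lie on two or more of the circles. ∎

### 3.2. Finiteness and the upper bound

Let $\rho$ be a minimizer and take $\nu$ from Lemma 3. Then $M\subset Z(\nu)$, so **$M$ is finite**.

We now count. A cap of radius $u\le\pi$ has normalized area $\sin^2(u/2)$. Closed caps of radius $\theta/2$ are timelike, so each contains at most nine atoms of $\nu$. Equivalently, the caps of radius $\theta/2$ about the atoms cover each point at most nine times. Since $\sin^2(\theta/2)=\tau^{-2}$,
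$$N\le\frac9{\sin^2(\theta/4)}\le36\tau^2 .$$

If $K_i$ meets $K_j$, then $\operatorname{dist}(y_i,y_j)\le2\theta$. The cap of radius $\theta/2$ about $y_j$ then lies in the cap of radius $\min(5\theta/2,\pi)$ about $y_i$, which has area at most $25\sin^2(\theta/4)$. So $K_i$ meets at most $9\cdot25-1=224$ other circles.

It follows that there are at most $224N$ intersection points. Removing them divides the circles into at most $448N$ connected pieces, on each of which $s$ is constant. Thus at most $448N$ sign vectors with exactly one zero occur.

Next, join a point outside all the circles to one of the circles by a path avoiding the intersection points, and stop at the first circle it meets. This shows that every occurring sign vector without zeros arises from an occurring sign vector with one zero, by replacing that zero with $\pm1$. There are therefore at most $896N$ of them. By Proposition 5,
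$$\#M\le(224+448+896)N\le56448\,\tau^2 .$$

### 3.3. Local minimizers

Suppose $\rho$ minimizes $E$ among probability measures $\mu$ with $W_\infty(\mu,\rho)<\varepsilon$. We cannot assume (2) or (3), so we localize the argument.

Put $\delta=\min(\varepsilon/3,\theta)$. Write $\rho$ as a finite sum of nonzero positive measures $\rho_i$ whose supports $M_i$ have diameter less than $\delta$. Let $U_i$ be the open $\delta$-neighbourhood of $M_i$.

Call a tuple $(\mu_i)$ *admissible* if each $\mu_i$ is a positive measure with support in $U_i$ and with the same mass as $\rho_i$. Coupling each $\mu_i$ with $\rho_i$ gives $W_\infty(\sum\mu_i,\rho)\le2\delta$. Hence $(\rho_i)$ minimizes $E(\sum\mu_i)$ among admissible tuples.

For any minimizing admissible tuple, with sum $\mu$, we have
$$\ell_\mu=\inf_{U_i}\ell_\mu\quad\text{on }\operatorname{supp}\mu_i. \tag{5}$$
Indeed, for $x\in U_i$ replace $\mu_i$ by $(1-t)\mu_i+t\mu_i(F)\delta_x$ and differentiate at $t=0^+$. This shows that $\ell_\mu(x)$ is at least the $\mu_i$-average of $\ell_\mu$, which implies (5).

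Let $X$ be the vector space of sums $\sigma=\sum\sigma_i$, where $\sigma_i$ is a signed measure on $M_i$ of total mass zero. By (5), $E(\rho,\sigma)=0$ for $\sigma\in X$.

If every $\sigma_i$ has bounded density with respect to $\rho_i$, then $(\rho_i+t\sigma_i)$ is admissible for small $|t|$, so $E(\sigma)\ge0$. This inequality extends to all of $X$ by weak approximation. First approximate by finitely supported measures, and then replace their Dirac masses by normalized restrictions of $\rho_i$ to small balls.

Choose $\nu_i$ by Carathéodory's theorem as in (4), and put $\nu=\sum\nu_i$. Each $\nu_i-\rho_i$ lies in $X$ and has zero energy. The Cauchy–Schwarz inequality on $X$ gives
$$E(\nu,\sigma)=E(\rho,\sigma)=0\qquad(\sigma\in X).$$
Taking $\sigma=\nu-\rho$ gives $E(\nu)=E(\rho)$, so $(\nu_i)$ is a minimizing tuple. Taking $\sigma=\delta_x-\delta_{x'}$ with $x,x'\in M_i$ shows that $\ell_\nu$ is constant on $M_i$.

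By (5), this constant is $\inf_{U_i}\ell_\nu$. It is positive because $M_i$ contains an atom of $\nu$. Hence $\operatorname{supp}\rho=\bigcup M_i\subset Z(\nu)$, and Proposition 5 proves part (c).

### 3.4. The range τ ≤ √2

Now $-1\le c\le0$. For a probability measure $\mu$, put $m=\int x\,d\mu$ and $Q=\int xx^T\,d\mu$. Since $\operatorname{tr}Q=1$,
$$E(\mu)\ge\iint D\,d\mu\,d\mu=\operatorname{tr}(Q^2)+(1-c)|m|^2-c\ge\tfrac13-c .$$
The uniform measure on the vertices of a regular octahedron attains equality, as observed in [FS, Section 5.1]. Thus $\mu$ is a minimizer if and only if
$$m=0,\qquad Q=\tfrac13 I,\qquad x\cdot y\in\{-1\}\cup[c,1]\quad\text{for all }x,y\in\operatorname{supp}\mu. \tag{6}$$

Suppose $\tau\ge\sqrt{3/2}$, that is, $c\ge-1/3$. We claim that distinct $x,y\in M$ satisfy $x\cdot y\le1/3$.

If $-x\in M$, this follows from (6) applied to $-x$ and $y$. If $-x\notin M$, the function $z\mapsto(1-x\cdot z)(x\cdot z+\frac13)$ is nonnegative on $M$, and its $\rho$-integral is zero by (6). It therefore vanishes on $M$, so $x\cdot y=-1/3$. This proves the claim.

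The open caps of radius $\frac12\arccos\frac13$ about the points of $M$ are thus disjoint. Each has normalized area $\frac12(1-\sqrt{2/3})>\frac1{11}$, so $\#M\le10$. This completes the upper bound in (a).

Suppose instead that $c<-1/3$. The uniform measure $T$ on the vertices of a regular tetrahedron satisfies (6). So does
$$\int_{SO(3)}(R_*T)\,\chi(R)\,dR$$
for every smooth probability density $\chi$ supported sufficiently close to the identity. This measure has a smooth density, because $R\mapsto Rv$ is a submersion $SO(3)\to S^2$ for each unit vector $v$. This proves (b).

### 3.5. The lower bound

Let $\rho$ be a finitely supported minimizer. Keeping only the diagonal terms of $E(\rho)$, and comparing with the uniform measure on $S^2$, we get
$$\frac{2(1-c)}{\#M}\le2(1-c)\sum_{x\in M}\rho(\{x\})^2\le S\le\frac12\int_c^1(1+t)(t-c)\,dt<\frac{(1-c)^2}2 .$$
Thus $\#M>4/(1-c)=2\tau^2$. Theorem 1 is proved. ∎

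## 4. Three lemmas for general kernels

From now on $F$ and $D$ are general and $\rho$ is a minimizer.

The first lemma uses the domination argument from the theory of reproducing kernels [A]. Hilbert space representations on minimizing supports are also used, along analytic arcs, in [P].

**Lemma 6 (smooth extension).** Every point of $F$ has a connected open coordinate neighbourhood $U$ and a continuous map $M\ni y\mapsto f_y\in C^\infty(U)$ such that
$$f_y(x)=L(x,y)\qquad(x\in M\cap U,\ y\in M).$$
If $F$ and $D$ are analytic, all $f_y$ can be taken analytic on $U$.

*Proof.* We first find a timelike coordinate neighbourhood $U$, a map $e=(e_\alpha):U\to\ell^2$ and a bounded operator $B$ on $\ell^2$ such that
$$D(x,x')=\langle Be(x),e(x')\rangle\quad\text{on }U\times U,$$
and such that $h\mapsto\langle h,e(\cdot)\rangle$ is continuous from $\ell^2$ to $C^\infty(U)$.

*Analytic case.* Rescale the coordinates so that $U=(-1,1)^n$ is timelike and the Taylor series of $D$ at $(0,0)$ converges absolutely to $D$ on $[-1,1]^{2n}$. Take $e_\alpha(x)=x^\alpha$, and let $B$ be the absolutely summable matrix of Taylor coefficients. Every function $\langle h,e(\cdot)\rangle$ is then analytic on $U$.

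*Smooth case.* Multiply $D$ by $\chi(x)\chi(x')$, where $\chi$ is a cutoff in a small chart that equals one on a timelike coordinate ball $U$. Regard the product as a smooth symmetric function on $\mathbb T^n\times\mathbb T^n$. Expand it as $\sum d_{\alpha\beta}u_\alpha(x)u_\beta(x')$ in the real Fourier basis
$$u_\alpha(x)=\cos(\alpha\cdot x)+\sin(\alpha\cdot x),\qquad\alpha\in\mathbb Z^n.$$
The numbers $\omega_\alpha=(\sup_\beta|d_{\alpha\beta}|)^{1/4}$ decay faster than any power of $|\alpha|$. By symmetry, $|d_{\alpha\beta}|\le\omega_\alpha^2\omega_\beta^2$. Take $e_\alpha=\omega_\alpha u_\alpha$ and $B_{\alpha\beta}=d_{\alpha\beta}/(\omega_\alpha\omega_\beta)$, with $0/0=0$. Then $B$ is Hilbert–Schmidt, and the rapid decay gives the required continuity.

*Construction of $f_y$.* For a finite sum $\sigma=\sum a_i\delta_{x_i}$ with $x_i\in M\cap U$, put $e(\sigma)=\sum a_ie(x_i)$. Since $U$ is timelike, $E(\sigma)\le\|B\|\,\|e(\sigma)\|^2$. By (3), for every signed measure $\eta$ on $M$,
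$$E(\sigma,\eta)^2\le\|B\|\,E(\eta)\,\|e(\sigma)\|^2 .$$
So $e(\sigma)\mapsto E(\sigma,\eta)$ is a well-defined bounded linear functional. It is represented by a unique vector $h_\eta$ in the closed span of $e(M\cap U)$. This vector depends linearly on $\eta$, and $\|h_\eta\|^2\le\|B\|E(\eta)$.

Set $f_y=\langle h_{\delta_y},e(\cdot)\rangle$. Continuity in $y$ follows because $E(\delta_y-\delta_{y'})\to0$ as $y'\to y$. ∎

With $U$ and $f_y$ as in the lemma, define
$$f=\int f_y\,d\rho(y)\in C^\infty(U).\qquad\text{Then } f=S\text{ on }M\cap U. \tag{7}$$
All derivatives of $f$ may be taken under the integral.

**Lemma 7 (multipliers).** For each $p\in M$ there is a Borel function $\lambda:M\to[0,1]$ such that:

1. $\lambda(y)=1$ if $D(p,y)>0$;
2. $\lambda(y)=0$ unless $p$ lies in the closure of $\{D_y>0\}$;
3. the smooth function $G=\int\lambda(y)D_y\,d\rho(y)$ satisfies $G(p)=S$ and $dG(p)=0$.

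*Proof.* Let
$$I=\{y\in M:D_y(p)>0\},\qquad K=\{y\in M:D_y(p)=0,\ dD_y(p)\ne0\}.$$
Consider all Borel functions $\lambda:M\to[0,1]$ equal to $1$ on $I$ and to $0$ outside $I\cup K$. They satisfy properties 1 and 2, and $G(p)=\ell_\rho(p)=S$.

The covectors $dG(p)$ so obtained form a convex set $C\subset T_p^*F$. It is compact by weak-* compactness in $L^\infty(\rho)$. For $v\in T_pF$,
$$\max_{\xi\in C}\xi(v)=\int_I dD_y(p)v\,d\rho(y)+\int_K\max\big(0,dD_y(p)v\big)\,d\rho(y).$$
By dominated convergence, the right side is the one-sided derivative of $\ell_\rho$ at $p$ in the direction $v$. It is nonnegative by (2). The separation theorem gives $0\in C$. ∎

A smooth function is *flat* at a point if it vanishes there together with all its derivatives. The last lemma is standard; compare [Bä].

**Lemma 8.** Let $g$ be smooth on a manifold of dimension $m\ge1$. The zeros at which $g$ is not flat lie in countably many smooth embedded hypersurfaces. Each such zero has a neighbourhood in which $\{g=0\}$ has finite $\mathcal H^{m-1}$-measure.

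*Proof.* In a chart, every nonflat zero lies in one of the hypersurfaces $\{\partial^\alpha g=0,\ d\partial^\alpha g\ne0\}$.

Suppose $g$ vanishes to exact order $j$ at $p$. Choose a basis of vectors on which its leading Taylor polynomial is nonzero. In the corresponding linear coordinates, $\partial_i^jg\neq0$ throughout a ball about $p$, for every $i$. The zero set in this ball is countably rectifiable by the first assertion. By Rolle's theorem it meets each line parallel to a coordinate axis in at most $j$ points.

On any hyperplane, the Jacobians of the $m$ coordinate projections to $\mathbb R^{m-1}$ have sum at least one. The area formula for these projections therefore bounds the measure of the zero set. ∎

## 5. Proof of Theorem 2

### Part (a)

Cover $F$ by neighbourhoods $U$ from the analytic case of Lemma 6. Suppose first that on each of them some nonzero analytic function vanishes on $M\cap U$. Such a function is nowhere flat, so Lemma 8 and compactness give $\mathcal H^{n-1}(M)<\infty$.

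Otherwise there is a $U$ on which every analytic function vanishing on $M\cap U$ is zero. For each $y\in M$, the function $f_y(f_y-D_y)$ vanishes on $M\cap U$. Hence $f_y\equiv0$ or $f_y\equiv D_y$ on $U$.

Let $A$ be the closed set of those $y\in M$ with $f_y\equiv D_y$ on $U$. The function $P=\int_AD_y\,d\rho(y)$ is analytic on $F$. By (7) it equals $S$ on $M\cap U$, hence on $U$, and hence on $F$. As in [FS], we integrate this identity:
$$S=\int_A\int_F D(x,y)\,d\rho(x)\,d\rho(y)\le\int_A\ell_\rho\,d\rho=S\rho(A).$$
Thus $\rho(A)=1$ and equality holds. It follows that $D=L$ on $M\times M$, and that $\int D_y\,d\rho(y)=P$ is constant. So $\rho$ is generically timelike.

### Part (b)

By Lemma 8 and compactness, it suffices to find for each $p\in M$ a smooth function that vanishes on $M$ near $p$ and is not flat at $p$. Suppose that for some $p\in M$ there is none. Apply Lemma 6 at $p$.

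For $y\in M$, the product $f_y(f_y-D_y)$ is then flat at $p$. Formal power series form an integral domain, so one of the factors is flat at $p$.

If $f_y$ is flat, then $\Delta f_y(p)=0$. If $f_y$ is not flat, then $f_y-D_y$ is flat. Moreover, $f_y$ does not vanish identically on $M$ near $p$, so $p$ is a limit of points where $D_y>0$. Hence $\Delta f_y(p)=\Delta D_y(p)\le0$.

When $D(p,y)>0$, we are in the second case and the inequality is strict. These $y$ have positive $\rho$-measure since $p\in M$. Therefore $\Delta f(p)<0$.

But $f-S$ vanishes on $M\cap U$, so it is flat at $p$. Since $\Delta1=0$, this gives $\Delta f(p)=0$, a contradiction.

### Part (c)

Suppose $\dim_HM>k-1$. Frostman's lemma gives a nonzero finite positive measure $\eta$ on $M$ that vanishes on all submanifolds of dimension at most $k-1$.

Choose a smooth embedded submanifold $N\subset F$ of least dimension subject to $\eta(N)>0$; the choice $N=F$ is allowed. Then $\dim N\ge k$, and $\eta$ vanishes on all hypersurfaces of $N$. Replacing $N$ by a relatively open subset, we may assume that $N\subset U$, with $U$ as in Lemma 6.

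By Lemma 8, for each smooth function $g$ on $U$ the implication
$$g(p)=0\ \Longrightarrow\ g|_N\text{ is flat at }p \tag{8}$$
holds for $\eta$-almost every $p\in N$.

The derivatives of $f_y$ and $D_y$ are jointly continuous in the point and in $y$, so Fubini's theorem applies. It gives a point $p\in M\cap N$ at which (8) holds for $f-S$ and, for $\rho$-almost every $y$, for each of $f_y$, $D_y$ and $f_y-D_y$.

Take $\lambda$ and $G$ from Lemma 7 at $p$. For $\rho$-almost every $y$, one of the following holds, where flatness refers to restrictions to $N$ at $p$.

- $D(p,y)>0$. Then $\lambda(y)=1$ and $f_y-D_y$ is flat.
- $D(p,y)<0$. Then $\lambda(y)=0$ and $f_y$ is flat.
- $D(p,y)=0$. Then both $f_y$ and $D_y$ are flat.

In every case $f_y-\lambda(y)D_y$ is flat. Integrating in $y$, and using that $f-S$ is flat, we find that $(G-S)|_N$ is flat at $p$. Since $dG(p)=0$, the Hessian $\nabla^2G(p)$ vanishes on $T_pN\times T_pN$.

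On the other hand, let $V\subset T_pN$ be a $k$-dimensional subspace. By Lemma 7 and the hypothesis, $\lambda(y)\operatorname{tr}_V\nabla^2D_y(p)$ is nonpositive for all $y\in M$. It is negative when $D(p,y)>0$, which holds on a set of positive $\rho$-measure. Thus $\operatorname{tr}_V\nabla^2G(p)<0$, a contradiction.

### Part (d)

Suppose $M$ is infinite. Choose $p\in M$ and $p_i\in M\setminus\{p\}$ with $p_i\to p$. Apply Lemma 6 at $p$, and use coordinates centred at $p$.

Let $\mathcal P$ be the space of polynomials of degree at most two. For a $C^2$ function $g$ near $p$, let $Tg\in\mathcal P$ be its second-order Taylor polynomial at $p$. Consider the subspace
$$J=\{q\in\mathcal P:\ q(p_i)=o(|p_i|^2)\text{ as }i\to\infty\}.$$
Passing to a subsequence can only enlarge $J$. As $\mathcal P$ is finite-dimensional, we may assume that no further subsequence enlarges it. Write $[g]$ for the class of $Tg$ in $\mathcal P/J$. Taylor's theorem then gives
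$$g(p_i)=0\text{ for infinitely many }i\ \Longrightarrow\ [g]=0. \tag{9}$$
In particular $[f]=[S]$, by (7).

Take $\lambda_i$ and $G_i$ from Lemma 7 at $p_i$. Fix $y\in M$. For all sufficiently large $i$, the sign of $D(p_i,y)$ is one that occurs infinitely often along the sequence. For such $i$, (9) gives the following.

- If the sign is positive, then $[f_y]=[D_y]$ and $\lambda_i(y)=1$.
- If the sign is negative, then $[f_y]=0$ and $\lambda_i(y)=0$.
- If the sign is zero, then $[f_y]=[D_y]=0$.

Hence $\lambda_i(y)[D_y]=[f_y]$ for all large $i$, with a threshold depending on $y$. Dominated convergence in the finite-dimensional space $\mathcal P/J$ yields
$$[G_i]=\int\lambda_i(y)[D_y]\,d\rho(y)\longrightarrow[f]=[S].$$
The $G_i$ are bounded in $C^3(F)$, so a subsequence converges in $C^2$ to a function $G$. This function satisfies
$$G(p)=S,\qquad dG(p)=0,\qquad T(G-S)\in J.$$

Choose a neighbourhood $W$ of $p$ and $\kappa>0$ such that, for $x,y\in W$,
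$$D(x,y)>0\qquad\text{and}\qquad\nabla^2D_y(x)(v,v)\le-\kappa|v|^2\quad(v\in T_xF).$$
By Lemma 7 and the hypothesis, $\lambda_i(y)\nabla^2D_y(p_i)$ is negative semidefinite for every $y\in M$. For large $i$ we also have $\lambda_i=1$ on $M\cap W$. Therefore
$$\nabla^2G_i(p_i)(v,v)\le-\kappa\rho(W)|v|^2 ,$$
where $\rho(W)>0$. Passing to the limit, we see that $T(G-S)$ is a negative definite quadratic form. Such a form is not $o(|p_i|^2)$ along the sequence, so it does not belong to $J$. This contradiction proves (d). ∎

## 6. Examples and sharpness

**Narrow light cones on any manifold.** Let $F\subset\mathbb R^m$ carry the induced metric, and let $D(x,y)=\varepsilon^2-|x-y|^2$. The Hessian of $D_y$ does not depend on $\varepsilon$, and at $x=y$ it equals $-2$ times the metric. By compactness and Theorem 2(d), all minimizers have finite support when $\varepsilon$ is small.

**Spheres of any dimension.** Use the kernel (1) on $S^d$, $d\ge1$, with $\tau\ge\sqrt6$, so that $c\ge2/3$. For $t=x\cdot y>c$ and a unit tangent vector $v$ at $x$,
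$$\nabla^2D_y(x)(v,v)=2(v\cdot y)^2-t(2t+1-c)\le2-4t^2-(1-c)t<(1+c)(2-3c)\le0 .$$
Hence every minimizer has finite support.

**Sharpness of Theorem 2(a)–(c).** Let $F=S^{n-k+1}\times\mathbb T^{k-1}$ with the product metric, and let $D$ be the preceding kernel in the first factor. Where $D>0$, the Hessian is negative semidefinite with a kernel of dimension $k-1$. So the hypothesis of (c) holds. The product of a minimizer on the sphere with Haar measure on the torus is a minimizer, and its support has dimension exactly $k-1$.

For $k=n$, this example is analytic and satisfies the hypothesis of (b) with the Laplacian. It is not generically timelike, since the circle has no generically timelike minimizers for $\tau>\sqrt2$ [FS, Section 4]. Its support has positive $\mathcal H^{n-1}$-measure.

**Flag manifolds.** The remaining model in [FS] has $D(x,y)=\operatorname{Tr}((xy)^2)-\frac12(\operatorname{Tr}xy)^2$ on a flag manifold of Hermitian matrices. This kernel is polynomial in the matrix entries, so Lemma 3 gives a finitely supported minimizer for all values of the parameters. By Theorem 2(a), every minimizer that is not generically timelike satisfies $\mathcal H^{n-1}(M)<\infty$. This strengthens [FS, Theorem 6.1].
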